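# Liquid-gas critical behaviour of the hard-core two-Yukawa fluid: exact results for the self-consistent Ornstein-Zernike approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the self-consistent Ornstein-Zernike approximation (SCOZA) for the hard-core two-Yukawa fluid without numerical integration or a scaling ansatz. For every sufficiently long but finite range of the attraction, we prove that the SCOZA equation is well posed and has a critical point which is approached with bounded specific heat. At any such point, whatever the range, the spinodal is shown to open with exponent 3/4 and the coexistence curve with exponent 7/20. Both amplitudes are obtained in closed form from quantities defined at and above the critical temperature. We also find a singular term in the diameter of the coexistence curve, with exponent 7/10 and an explicit coefficient.

## I. Introduction

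A hard core followed by two Yukawa tails mimics the Lennard-Jones interaction while remaining tractable in liquid-state theory. With the core diameter as unit of length, the tail is

$$w(r)=\frac{\epsilon}{r}\left[A_1e^{-z_1(r-1)}-A_2e^{-z_2(r-1)}\right],\qquad r>1,\tag{1.1}$$

where $A_1\ge0$ and $A_2>0$. Pini, Stell and Wilding [1] adopted argon-like parameters from Kalyuzhnyi and Cummings [2] and integrated numerically the SCOZA equation of Høye and Stell [3]. They found a coexistence curve that closes at a critical point lying within 1% of their simulation result. The theory has since been applied to other potentials [4] and to long-ranged attractions [5], refined [6], and related to the hierarchical reference theory [7].

Much less is known analytically. The critical exponents of the SCOZA, including the value 7/20 quoted in Ref. [1], come from formal scaling analyses of the lattice gas [8]. These presuppose the way in which the singularity forms, and they make use of particle-hole symmetry. Their validity for continuum fluids was put forward as an expectation in Ref. [9]. To our knowledge, neither the exponents nor the existence of the critical point have been proved. The closest mathematical work concerns dead cores in diffusion with strong absorption, which are known to form faster than self-similarly [10]. A coexistence curve requires the exact rate, and also the continuation beyond the singular time.

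Here we supply such an analysis for the full SCOZA equation of a fluid. Theorem 1 establishes the critical point for both closures of Ref. [1] when the attraction is long-ranged. Theorem 2 proves the expected exponents and gives two further results: an exact universal relation for the coexistence amplitude, and a singularity of the diameter which a symmetric model cannot show. At shorter ranges, including the argon-like one, Theorem 2 applies subject to inequalities that we state but have not checked.

## II. Theory

Let $F$ be $\beta=1/k_BT$ times the Helmholtz free energy per unit volume, and $u$ the excess internal energy per unit volume. We set $y=F_{\rho\rho}=1/(\rho\chi_{\rm red})$, where $\chi_{\rm red}$ is the reduced compressibility. Variables used as subscripts denote derivatives. The constants $C$ and $c$ are positive and may change from line to line.

The Ornstein-Zernike equation is closed by

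$$g(r)=0\quad(r<1),\qquad c(r)=-Kw(r)+H\,\frac{z_1^2e^{-z_1r}}{4\pi r}\quad(r>1).\tag{2.1}$$

Up to normalisation, this covers both versions used in Ref. [1]. In the *PY closure* $H=0$, so that $K=0$ gives Percus-Yevick hard spheres. In the *CS closure* $H(\rho)$ is chosen so that $K=0$ gives the Carnahan-Starling compressibility. With $\xi=\pi\rho/6$, the value $y_0(\rho)$ of $y$ at $K=0$ is respectively

$$y_{\rm PY}=\frac{\pi(1+2\xi)^2}{6\xi(1-\xi)^4},\qquad y_{\rm CS}=y_{\rm PY}-\frac{\pi\xi^2(4-\xi)}{6(1-\xi)^4}.\tag{2.2}$$

Each is $\pi/6\xi$ plus a power series with positive coefficients. Hence $y_0''>0$, and $y_0$ has a single minimum, at the van der Waals critical density $\rho_*$.

Eliminating $K$ gives $u=U(\rho,y)$. Consistency between the energy and compressibility routes then reads

$$y_\beta=u_{\rho\rho},\qquad u=U(\rho,y_+),\qquad y(\rho,0)=y_0(\rho),\tag{2.3}$$

where $y_+=\max(y,0)$. The positive part expresses the prescription of Ref. [9] that $u$ equals $u_s(\rho)=U(\rho,0)$ on the spinodal. The free energy follows from $F_\beta=u$.

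We call the closure *admissible* if

- $u_s$ is smooth and $G(\rho)=-u_s''>0$;
- $v=u-u_s$ is a smooth function of $(\rho,\sqrt y)$ for $y\ge 0$, with $\partial v/\partial\sqrt y>0$.

In that case

$$y_+=\Phi(\rho,v)=\frac{v^2}{b(\rho)^2}+O(v^3),\qquad b>0.\tag{2.4}$$

By a solution we mean a bounded $y$, with $u$ continuous, that satisfies Eq. (2.3) in the sense of distributions. It is *monotone* if $y$ does not increase with $\beta$, or equivalently if $u$ is concave in $\rho$. A monotone solution is smooth where $v>0$ [11]. There, with $q=-u_\beta\ge0$ and $a=\Phi_v$,

$$aq=-u_{\rho\rho}=G-v_{\rho\rho},\qquad (aq)_\beta=q_{\rho\rho},\qquad aq_\beta=q_{\rho\rho}+\Phi_{vv}q^2.\tag{2.5}$$

The excess specific heat per unit volume is $k_B\beta^2q$. An *ordinary critical point* is an interior point $(\rho_c,\beta_c)$ with $v=0$, near which $v$ is positive and $q$ is bounded for $\beta<\beta_c$.

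By a *long-range family* we mean that $A_1,A_2$ are fixed, $z=z_2$ is small, and one of the following holds:

- $\zeta=z_1/z_2>1$ is fixed and $A_1<\zeta^2A_2$, with either closure;
- $z_1$ is fixed, so that $\zeta\to\infty$, with the PY closure.

Since $\epsilon$ only sets the temperature scale, we take $\epsilon=z^2/4\pi$. We also write $\omega=z^3$. The Fourier transform of $-w$, continued into the core, is

$$\hat J(p)=\frac{A_2e^{z_2}}{1+p^2}-\frac{A_1e^{z_1}}{\zeta^2+p^2},\qquad p=k/z.$$

As $z\to0$, $J=\hat J(0)$ tends to a limit $J_0>0$. Moreover,

$$|\hat J|\le\frac{C}{1+p^2},\qquad J-\hat J(p)\ge\frac{Jp^2}{1+p^2}.\tag{2.6}$$

We fix a compact density interval $I$ inside $0<\xi<1$, with $\rho_*$ in its interior.

**Proposition 1.** *In a long-range family with $z$ small, the closure is admissible for $\rho\in I$ and $0\le y\le y_0+c$. One has $U=u_s+\omega R(\rho,\sqrt y)$. As $z\to0$, $u_s\to-J_0\rho^2/2$ and $R$ converges, both with all derivatives, and $\partial R/\partial\sqrt y\ge c$. Furthermore,*

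$$\frac b\omega\to\frac{J_0}{8\pi E_0^{3/2}},\qquad E_0=\frac{y_0}{J_0}\Big(A_2-\frac{A_1}{\zeta^4}\Big)+\frac{y_{\rm PY}-y_0}{\zeta^2}.\tag{2.7}$$

*Proof.* Write $\hat c=\hat c_{\rm in}+K\hat J+HL$, where $L=\zeta^2/(\zeta^2+p^2)$ and $c_{\rm in}$ is a radial $L^2$ function supported in the core. Put $\Delta_0=1/\rho-\hat c_{\rm in}$ and $\Delta=1/\rho-\hat c$. We treat $\rho,\sqrt y,H$ as parameters. The condition $\Delta(0)=y$ fixes $K$ through $KJ=\Delta_0(0)-H-y$, and

$$\Delta=y+K(J-\hat J)+H(1-L)+\Delta_0(k)-\Delta_0(0).$$

The Percus-Yevick solution $c_{\rm PY}$ is smooth in $\rho$, and its structure factor is bounded above and away from zero for $\rho\in I$ [12]. Take $c_{\rm in}$ near $c_{\rm PY}$, and $H\ge0$ near $y_{\rm PY}-y_0$. For small $k$, use Eq. (2.6) and $|\Delta_0(k)-\Delta_0(0)|\le Ck^2$. For the remaining $k$, use $\Delta=\Delta_0+O(z^2)$. Together these give

$$\Delta\ge c\,[\,y+p^2/(1+p^2)\,].$$

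By the Ornstein-Zernike equation, $g-1=h_0+h_1$ with

$$\rho^2\hat h_0=\frac1{\Delta_0}-\rho,\qquad \rho^2\hat h_1=\frac{K\hat J+HL}{\Delta\Delta_0}.$$

Split $\hat h_1$ by a smooth cutoff at a small fixed $p$. The outer part and its derivatives with respect to the parameters and $c_{\rm in}$ are $O(z^2/k^2)$. They therefore contribute $O(z^2)$ in $L^2$ of the core.

The inner part can be singular only at small $y$. There $\Delta=y+p^2E(p)$, with $E$ smooth, even and positive. After the substitution $s=p\sqrt E$, each inner integral is $z^3$ times an expression

$$\int\frac{f(s)s^2\,ds}{y+s^2}=\int f\,ds-\sqrt y\int\frac{\sqrt y\,f(s)\,ds}{y+s^2},$$

with $f$ smooth and compactly supported. The last factor is a Poisson integral of $f$, and is smooth in $\sqrt y\ge0$. Thus $h_1=O(z^2)$ in the core, with all derivatives.

The core condition is $h_0+h_1=-1$. At $z=0$ it is solved by $c_{\rm PY}$. Its linearisation there is the multiplier $(\rho\Delta_0)^{-2}\ge c$ restricted to the core, which is coercive and hence invertible. The implicit function theorem gives $c_{\rm in}=c_{\rm PY}+O(z^2)$, smoothly in the parameters. For the CS closure, imposing $K=0$ at $y=y_0$ then gives $H=y_{\rm PY}-y_0+O(z^2)$.

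This is the only solution with positive structure factor for the given $K$ and $H$ (compare Ref. [13]). Indeed, two such solutions differ in $c$ only inside the core and in $g$ only outside it. Parseval's identity then gives $\int(\hat c-\hat c')^2/(\Delta\Delta')\,d^3k=0$.

Finally,

$$u=-\frac{\rho^2}2\Big[J+\int\hat J\,(\hat h_0+\hat h_1)\frac{d^3k}{(2\pi)^3}\Big].$$

The $h_0$ term is an $O(z^2)$ function of $\rho$ alone, plus $O(z^4)$. The $h_1$ term is $\omega$ times an integral over $p$ whose integrand is $O(p^{-4})$ at infinity. That integral converges with all derivatives as $z\to0$. In the limit $\partial\Delta/\partial y=\hat J/J_0$, so that

$$\frac{\partial R}{\partial y}\to\frac1{2J_0}\int\frac{\hat J^2}{\Delta^2}\frac{d^3p}{(2\pi)^3}>0 .$$

As $y\to0$ this behaves as $J_0/(16\pi E_0^{3/2}\sqrt y)$, which yields Eq. (2.7). ∎

## III. Analytical procedure

We use the maximum principle and the Schauder estimates for uniformly parabolic equations [11]. The letters $x$ and $t$ denote density and inverse temperature, shifted or rescaled as indicated.

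**Lemma 1.** *Consider monotone solutions of $y_t=v_{xx}-G$ whose coefficients $G,\Phi$ converge smoothly to admissible ones, with $v$ locally uniformly bounded. Then a subsequence of the $v$ converges locally uniformly, and with all derivatives where the limit is positive.*

*Proof.* The bounds $0\le v\le C$ and $v_{xx}\le G$ make $v$ locally Lipschitz in $x$. For a test function $\varphi\ge0$ and $t<t'$,

$$0\le\int[y_+(t)-y_+(t')]\varphi\,dx\le\int_t^{t'}\!\!\int(G\varphi-v\varphi'')\le C(t'-t).\tag{3.1}$$

These two facts give a uniform Hölder modulus. The Schauder estimates do the rest. ∎

The estimates pass to the limit, so the lemma can be applied to limits again. It also holds up to the initial time if the initial data are positive and converge smoothly.

**Proposition 2.** *Let the closure be admissible and $U(\rho,y_0(\rho))$ concave. At the ends of $I$, prescribe smooth, positive, nonincreasing values of $y$ for $0\le\beta\le\beta_1$, starting from $y_0$. Then Eq. (2.3) has exactly one solution, and it is monotone.*

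*Proof.* Choose smooth functions $U_n$, strictly increasing in $y$, equal to $U$ for $y\ge1/n$ and to $u_s+y/n$ for $y\le-1$. The corresponding classical solutions $y_n$ lie between the subsolution $-1-\beta\max G$ and the supersolution $y_0$. Comparison with their translates in $\beta$ shows that they are monotone.

As in Lemma 1, a subsequence of $u_n$ converges locally uniformly, $y_n$ converges weakly, and the limit solves Eq. (2.3). Concavity keeps $u_n$ above its chord. Hence $y_n\ge c$ near the ends of $I$, and the boundary values are attained.

Given two solutions, $Z=\int_0^\beta(u_1-u_2)\,d\beta'$ vanishes at the ends and obeys $Z_{\rho\rho}=y_1-y_2$. Therefore

$$\frac12\frac d{d\beta}\int Z_\rho^2\,d\rho=-\int(y_1-y_2)(u_1-u_2)\,d\rho\le0,$$

so $Z=0$. ∎

By Proposition 1, the concavity assumption holds in a long-range family with $z$ small. The high-density boundary condition of Refs. [1,9] is of the allowed kind for as long as it keeps $y$ positive.

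The next lemma carries a bound on the specific heat through the singularity. It uses the doubling of variables familiar from Kruzhkov's work [14].

**Lemma 2.** *Consider a monotone solution on the rectangle $|x|\le r$, $t_1\le t\le t_2$, with $|\Phi_{vv}|\le\Lambda$ for $0\le v\le\max v$. Suppose that $v>0$ and $q<M$ on the bottom and the two sides, and that*

$$2\Lambda Mr^2<1,\qquad 2M\max a<\min G.\tag{3.2}$$

*Then $v$ is Lipschitz in $t$ with constant $2M$, and strictly convex in $x$ wherever it is positive. If $v$ vanishes before $t_2$, its first zero is a single ordinary critical point.*

*Proof.* Put $\psi=M(2-x^2/r^2)$. Suppose that

$$\frac{v(x,t)-v(x,t')}{\psi(x)}-(t'-t),\qquad t\le t',$$

has a positive maximum. At the maximum, $|x|<r$, $t<t'$ and $v(x,t)>0$. Increasing $t$ shows that $q(x,t)\ge\psi$. Hence $t>t_1$, and so $q(x,t)=\psi$. If $v(x,t')>0$, decreasing $t'$ shows that $q(x,t')\ge\psi$.

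Let $N=[v(x,t)-v(x,t')]/\psi(x)>0$, and let $a,a'$ be the values of $\Phi_v$ at the two points. The smooth function $u(\cdot,t)-N\psi$ touches $u(\cdot,t')$ from below at $x$. Comparing second derivatives gives

$$-a\psi-N\psi''\le-a'\psi .$$

This also holds if $v(x,t')=0$, because then $a'=0$ and $u(\cdot,t')$ is concave. Since $a-a'\le\Lambda N\psi$, we obtain $2M/r^2\le\Lambda\psi^2\le4\Lambda M^2$, contrary to Eq. (3.2).

This proves the Lipschitz bound. Where $v>0$ it follows that $v_{xx}=G-aq\ge c$, so the first zero is unique. ∎

We next follow a long-range family from $\beta=0$ into the critical region. Put $\beta_*=y_0(\rho_*)/J_0$ and take $\beta_1>\beta_*$. Let $I'$ be a closed interval in the interior of $I$, with $\rho_*$ in its own interior.

**Lemma 3.** *Take solutions from Proposition 2 along a sequence $z\to0$. There are points $(\rho_z,\beta_z)\to(\rho_*,\beta_*)$ such that*

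$$y\ge c\,[\omega^2+(\rho-\rho_z)^2],\qquad y_\rho^2\le Cy\qquad\text{on }I'\text{ at }\beta=\beta_z.\tag{3.3}$$

*Measure $x=\rho-\rho_z$ in a unit proportional to $\omega$, and $t=\beta-\beta_z$, $y$ and $v$ in units proportional to $\omega^2$. For suitable constant factors, $G\to1$ and $\Phi\to v^2$. A subsequence converges on the whole plane, in the sense of Lemma 1, to a function satisfying*

$$2vv_t=v_{xx}-1\qquad\text{where }v>0.\tag{3.4}$$

*For $t\le0$, the limit $y=v^2$ is positive and obeys*

$$|y_{xx}-2|\le\min\Big\{1,\frac C{\sqrt{1+|t|}}\Big\},\qquad -2\le y_t\le-\frac12,\qquad |y_t+1|\le\frac Cv.\tag{3.5}$$

*Proof.* (i) *Away from the critical point.* Take a rectangle $|\rho-\rho_1|\le\delta$, $0\le\beta\le\beta_2$ in which $y_0-J_0\beta>0$. Define

$$\bar y=y_0-G\beta,\qquad \tilde F=F(\rho,0)+\int_0^\beta U(\rho,\bar y)\,d\beta',\qquad \tilde y=\tilde F_{\rho\rho}=\bar y+O(\omega).$$

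The difference $Z=F-\tilde F$ vanishes initially and satisfies

$$Z_\beta=\omega\,d\,Z_{\rho\rho}+\omega^2f.$$

Here $f$ has bounded derivatives, and $d$ is the difference quotient of $R(\rho,\sqrt{y_+})$ between $y$ and $\tilde y$. Since $\tilde y\ge c$, we have $0\le d\le C$. Comparison with

$$\pm C\Big\{\omega^2\beta+e^{C\beta-\delta/\sqrt\omega}\cosh\frac{\rho-\rho_1}{\sqrt\omega}\Big\}$$

gives $Z=O(\omega^2)$ for $|\rho-\rho_1|\le\delta/2$.

Now measure the density in units of $\sqrt\omega$. Then $y-\tilde y$ is the second derivative of $Z/\omega$, and tends to zero weakly. By Lemma 1, $y_+$ has uniform limits. These are positive, since they are at least the weak limit of $y$. Hence $y$ converges smoothly, and $d$ is smooth and bounded below. The Schauder estimates now bound every rescaled derivative of $Z$ by $C\omega^2$. In the original variables,

$$y=\bar y+O(\omega),\qquad y_\rho=O(1),\qquad y_{\rho\rho}=O(1).\tag{3.6}$$

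(ii) *Approach to the critical point.* Reduce $\beta_1>\beta_*$ so that Eq. (3.6) holds near the ends of $I'$ up to $\beta_1$. Let $\mu(\beta)=\min_{I'}y$. Let $\beta_z$ be the first time at which $\mu=M^2\omega^2$, or $\beta_1$ if there is none. Here $M$ is a large constant. Let $N-1$ bound $|y_{\rho\rho}|$ at $\beta=0$ and at the ends of $I'$.

While $\beta\le\beta_z$ and $|y_{\rho\rho}|\le N$, Taylor's formula and $y\ge0$ give $y_\rho^2\le Cy$. A derivative of $R$ of order $j$ in $y$ is $O(y^{1/2-j})$. The chain rule therefore yields, with $\eta=y_{\rho\rho}$,

$$y_\beta=-G+O(\omega y^{-1/2}),\qquad \eta_\beta=\omega(d_1\eta_{\rho\rho}+d_2\eta_\rho)-G''+O(\omega y^{-3/2}),$$

where $0<d_1\le Cy^{-1/2}$ and $|d_2|\le C/y$. For large $M$ we have $-2J_0\le y_\beta\le-J_0/2$. Consequently,

$$\int_0^\beta\mu^{-3/2}d\beta'\le C\mu(\beta)^{-1/2},\qquad \int_0^\beta\mu^{-1}d\beta'\le C|\ln\omega|.$$

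Since $G''\to0$, the maximum principle gives $|\eta|\le N-1+C/M+o(1)<N$. The estimates thus persist up to $\beta_z$. Together with Eq. (3.6), they show that $\beta_z\to\beta_*$ and that a minimum point $\rho_z$ of $y(\cdot,\beta_z)$ tends to $\rho_*$.

For any $\delta>0$, the initial and lateral values of $|\eta-y_0''(\rho_*)|$ are at most $\delta+C_\delta(\rho-\rho_*)^2$. In the equation for $\eta$, this quadratic produces an error at most $CC_\delta\,\omega/\mu$, whose time integral tends to zero. A second use of the maximum principle gives

$$|\eta-y_0''(\rho_*)|\le\delta+C_\delta(\rho-\rho_*)^2+C\omega\mu^{-1/2}+o(1).$$

For large $M$, this and Eq. (3.6) imply Eq. (3.3).

(iii) *Rescaling.* Take the units $c_1\omega$, $c_2\omega^2$, $c_3\omega^2$, $c_4\omega^2$ for $x,t,y,v$, where

$$\frac{c_3}{c_2}=\frac{c_4}{c_1^2}=J_0,\qquad \frac{c_3}{c_1^2}=\frac{y_0''(\rho_*)}2,\qquad \frac{c_4}{\sqrt{c_3}}=\lim\frac{b(\rho_*)}\omega .$$

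The bounds of step (ii) and monotonicity make $v$ locally bounded, so Lemma 1 applies. In the limit those bounds become Eq. (3.5). ∎

**Lemma 4.** *The limit in Lemma 3 has a unique first zero. Place it at the origin. For each $\delta>0$ there is $\ell>0$ such that $v<2\ell^2$ in the rectangle $|x|\le\ell$, $-\ell^4\le t\le0$, while $v>0$ and $0<q<\delta/\ell^2$ on its bottom and sides.*

*Proof.* (i) *The far region.* Let $(x_n,t_n)$ leave every bounded set, with $t_n$ bounded above. Put $t_n'=\min(t_n,0)$ and $v_n=v(x_n,t_n')$, so that $v_n\to\infty$. The functions

$$v_n^{-1}\,v(x_n+\sqrt{v_n}\,x,\;t_n'+v_n^2t)\tag{3.7}$$

solve Eq. (3.4). By Eq. (3.5), which implies $y_x^2\le6y$, they tend to $\sqrt{1-t}$ for $t\le0$. By Lemma 1 the convergence is smooth near the origin, which is the limit of the images of $(x_n,t_n)$. Thus, outside a bounded part of any half-plane $t\le t_1$, $v$ is large, $q>0$ and $q_t>0$.

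(ii) *Existence of a zero.* Suppose that $v$ is always positive. Take $\varphi=\varphi_0(x/L)$, with $\varphi_0\ge0$ a fixed test function. Since $v\le C(1+|x|)$ for $t\ge0$,

$$\int y(x,0)\varphi\,dx\ge\int_0^t\!\!\int(\varphi-v\varphi'')\ge t\,(cL-C).$$

This is false for $L$ large and $t\to\infty$. By step (i) there is therefore a first time at which $v$ vanishes. We rename it $t=0$.

(iii) *Symmetry.* We use moving planes [15]. At a very early time $t_0=-n^2$, let $x_0$ be the minimum point of $y$. For $x_1\ge x_0+n^{-1/4}$ and $x>0$, put

$$Y=y(x_1+x,t)-y(x_1-x,t),\qquad \bar a=v(x_1+x,t)+v(x_1-x,t).$$

By Eq. (3.5), $Y\ge2xn^{-1/4}-Cx^2/n$ at $t_0$. Its negative part $Y_-\ge0$ therefore vanishes initially for $x\le cn^{3/4}$.

Since $Y_t=(Y/\bar a)_{xx}$ and $Y=0$ at $x=0$, Kato's inequality gives

$$\frac d{dt}\int_0^\infty Y_-e^{-x/\sqrt n}dx\le\frac1{2n\min_xv}\int_0^\infty Y_-e^{-x/\sqrt n}dx .$$

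At early times $\min_xv\ge c\sqrt{|t|}$. The growth factor from $t_0$ to a fixed $t<0$ is thus bounded independently of $n$, whereas the initial integral tends to zero. The reflected statement holds for $x_1\le x_0-n^{-1/4}$.

Let $x_0\to x_*\in[-\infty,\infty]$ along a subsequence. We conclude that $Y\ge0$ for $x_1>x_*$ and $Y\le0$ for $x_1<x_*$. The point $x_*$ is finite, because $v$ is large in both directions. Taking $x_*=0$, we find that $v$ is even and nondecreasing in $|x|$. In particular $v(0,0)=0$.

(iv) *Three inequalities for $t<0$.* At $x=0$ we have $v_{xx}\ge0$, so $(v^2)_t\ge-1$. Together with $v_{xx}\le1$, this gives

$$v\le\sqrt{|t|}+x^2/2.\tag{3.8}$$

Next, Eq. (2.5) gives $2vq_{tt}=(q_t)_{xx}+6qq_t$. Step (i) and the maximum principle imply $q_t\ge0$, and hence $q>0$.

Finally,

$$2v(v_x)_t-(v_x)_{xx}=2qv_x\ge0\qquad(x>0).\tag{3.9}$$

Choose $r\ge1$ with $v(r,0)>0$. The strong maximum principle and Hopf's lemma give $v_x\ge\theta_0x$, for some $\theta_0>0$, on the bottom and sides of $[0,r]\times[-1,0)$. By Eq. (3.9) this holds throughout that rectangle. Gradient bounds of this kind go back to Refs. [10,16]. It follows that the first zero is unique.

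(v) *Smallness of $q$ at small scales.* Let $\theta(\ell)$ be the infimum of $v_x/x$ over $(0,\ell]\times[-\ell^4,0)$. It is nondecreasing as $\ell\downarrow0$ and is at most one. Rescale by $v^\ell=\ell^{-2}v(\ell x,\ell^4t)$, so that $q^\ell=\ell^2q$. Let $Q(\ell)$ be the infimum of $q^\ell$ over $[\frac12,1]\times[-1,0)$.

Fix a smooth nonzero $f$, supported in $(\frac12,1)$, with $0\le f\le1$. Let $\varphi$ solve $3\varphi_t-\varphi_{xx}=f(x)$ on $[0,1]\times[-1,0]$ with zero initial and lateral data. Then $\varphi_t\ge0$, and $\varphi\ge cx$ for $x\le\frac12$, $t\ge-\frac1{16}$.

By Eq. (3.8), $2v^\ell\le3$. Equation (3.9) and the maximum principle therefore give $v_x^\ell-\theta(\ell)x\ge\theta_0Q(\ell)\varphi$. Hence

$$\theta(\ell/2)\ge\theta(\ell)+c\,Q(\ell),$$

and so $Q(\ell)\to0$.

Let $\bar v$ be any limit of $v^\ell$ as $\ell\to0$. It is at least $\theta_0x^2/2$ for $t\le0$, so the convergence is smooth there for $x\ne0$. For every $s>0$ we have $Q(s\ell)\to0$. Since $q_t\ge0$, the function $\bar q=-\bar v_t$ vanishes at some point with $x>0$ and $t=-s^4$. By the strong maximum principle it vanishes at all earlier times. As $s$ is arbitrary, $\bar v$ is stationary for $t\le0$.

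It follows that $q^\ell(\pm1,t)\to0$ uniformly for $-1\le t\le0$. On the bottom, $q_t\ge0$ gives

$$q^\ell(x,-1)\le v^\ell(x,-1)-v^\ell(x,0)\to0$$

uniformly for $|x|\le1$. With Eq. (3.8), this proves the lemma. ∎

## IV. Results and Discussion

We begin with the existence of the critical point.

**Theorem 1.** *Consider a long-range family, with any boundary data allowed by Proposition 2 up to $\beta_1>\beta_*$. For all sufficiently small $z$, the SCOZA equation has a unique solution. The first divergence of its compressibility in $I'$ occurs at a single point, which is an ordinary critical point. This point tends to $(\rho_*,\beta_*)$ as $z\to0$.*

*Proof.* Existence and uniqueness follow from Propositions 1 and 2. For the rest it suffices to treat a convergent subsequence from Lemma 3.

Apply Lemma 4 with $\delta=1/20$. By continuity its conclusions hold up to some time $\tau>0$. By convergence they then hold for the rescaled solutions with small $z$, together with a uniform bound $q\ge c$ on the bottom and sides. Since $\Phi\to v^2$ and $G\to1$, Eq. (3.2) is satisfied with $\Lambda=3$, $r=\ell$ and $M=\delta/\ell^2$.

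Suppose that $v$ stayed positive in the rectangle before time $\tau$. Equation (2.5) and the maximum principle would give $q\ge c$ inside it, and hence $v(0,0)\ge c\tau$. This contradicts $v(0,0)\to0$. Lemma 2 therefore gives an ordinary critical point.

No earlier or simultaneous zero occurs elsewhere in $I'$. Indeed, Eq. (3.3), the rescaling (3.7) and Lemma 1 exclude zeros at bounded $t$ with $|x|\to\infty$. For bounded $|x|\ge\ell$, the limit is positive up to time $\tau$, provided $\tau$ was chosen small enough. ∎

We now turn to the shape of the phase diagram. The next result is local and makes no assumption about the range or form of the tail.

**Theorem 2.** *Let a monotone solution for an admissible closure have an ordinary critical point. Put $x=\rho-\rho_c$ and $t=\beta-\beta_c$. With $G$, $b$ and their derivatives evaluated at $\rho_c$, define*

$$D=\frac{G^2}{20b^2},\qquad\kappa=\frac{2G'}{3G}-\frac{2b'}b .$$

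*(a) The limit $q_c=\lim_{t\uparrow0}[u(0,t)-u(0,0)]/|t|$ exists and is positive. On the critical isochore above $T_c$, $\rho\chi_{\rm red}\sim A_\chi t^{-2}$ with $A_\chi=(b/q_c)^2$.*

*(b) On the critical isotherm, $y=5Dx^4[1+\kappa x+O(x^2)]$.*

*(c) For small $t>0$, the spinodal region near $\rho_c$ is an interval $[s_-,s_+]$, with*

$$\pm s_\pm\sim s(t)=\frac{8\,q_c}{3\,\Gamma(1/4)\,G^{3/4}b^{1/2}}\;t^{3/4}.\tag{4.1}$$

*(d) Near $\rho_c$ there is exactly one pair $x_-<s_-$, $x_+>s_+$ with equal pressures and chemical potentials. Its half-width $m=(x_+-x_-)/2$ satisfies*

$$m\sim Bt^{7/20},\qquad B^5=\frac{32\,q_c\,G^{1/4}}{21\,\Gamma(1/4)\,b^{1/2}D}.\tag{4.2}$$

*In both phases, $y\sim5DB^4t^{7/5}$.*

*(e) The diameter obeys*

$$\frac{x_++x_-}2=-\frac\kappa7\,m^2+O(t^{3/4}).\tag{4.3}$$

*Proof.* (i) *Bounds near the critical point.* Subtracting from $F$ a function affine in $x$ does not affect phase equilibrium. We may thus assume that $u_s=-Gx^2/2-G'x^3/6+O(x^4)$.

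For $t<0$ near the origin, $v_{xx}=G(\rho)-aq\ge c$, because $a$ is small and $q$ is bounded. Hence $cx^2\le v(x,0)\le Cx^2$. Lemma 2 now applies in a small rectangle extending to positive times. In that rectangle $u$ is Lipschitz in $t$, and $|u_{xx}|\le Cv$ where $v>0$. Therefore

$$|u|\le C(x^4+|t|),\qquad a=\alpha x^2+O(|x|^3+|t|),\qquad\alpha=G/b^2.\tag{4.4}$$

In particular, $v(x,0)=Gx^2/2+G'x^3/6+O(x^4)$. Equation (2.4) then gives (b).

For $t>0$, the zero set of $v$ contains $x=0$. It is an interval, since $v$ is convex where positive. Also $|s_\pm|\le C\sqrt t$, since $v\ge cx^2-Ct$.

(ii) *Above $T_c$.* The functions $u^\ell=\ell^{-4}u(\ell x,\ell^4t)$ are locally bounded, concave in $x$ and uniformly Lipschitz in $t$. By Eq. (4.4), any limit $\bar u$ as $\ell\to0$ satisfies

$$\alpha x^2\bar u_t=\bar u_{xx}\tag{4.5}$$

in the half-plane $t<0$, and at all times for $x\ne0$.

For $t<0$, the derivative $\bar q=-\bar u_t$ is a bounded solution of Eq. (4.5). We claim that it is constant. After mollifying in $t$ we may assume that it is smooth. Use product cutoffs on $|x|\le L$, $-L^4\le t<0$, which vary with $x$ only for $|x|\ge L/2$. Multiply the equation by a squared cutoff times $\bar q$, and then by a smaller squared cutoff times $\bar q_t$. On rectangles of comparable size this gives

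$$\iint\bar q_x^2\le CL^3,\qquad \iint x^2\bar q_t^2\le CL^{-4}\iint\bar q_x^2\le C/L .$$

Thus $\bar q$ is independent of $t$. It is then affine in $x$ and bounded, hence equal to a constant $q_c$. With Eq. (4.4),

$$\bar u=-q_c\,(t+\alpha x^4/12),\qquad t\le0.\tag{4.6}$$

We must check that $q_c$ does not depend on the subsequence. The kernel

$$\varphi=|t|^{-3/4}\exp\Big(-\frac{\alpha x^4}{16|t|}\Big)$$

satisfies $\alpha x^2\varphi_t+\varphi_{xx}=0$ for $t<0$. Let $\sigma(x)$ be a fixed cutoff equal to one near zero, and put $P(t)=\int aq\varphi\sigma\,dx$. By Eqs. (2.5) and (4.4), up to exponentially small terms,

$$P'(t)=\int q\,(a-\alpha x^2)\,\varphi_t\,\sigma\,dx=O(|t|^{-3/4}).$$

So $P$ has a limit as $t\uparrow0$. Since $aq=-u_{xx}$, Eq. (4.6) identifies this limit as $q_c\,\alpha\int x^2\varphi(x,-1)\,dx$. This fixes $q_c$.

Because $v(0,t)$ decreases to zero, $q$ does not vanish identically. By Eq. (2.5) and the strong maximum principle, it is positive on the bottom and sides of a small rectangle ending at $t=0$. Since $\Phi_{vv}>0$ there, $q\ge c$ inside. Hence $q_c>0$, and (a) follows from Eqs. (4.6) and (2.4).

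(iii) *The spinodal.* For $t\ge0$ we have $u(0,t)=0$. On each half-line, $\bar u$ therefore solves Eq. (4.5) with zero boundary value and initial value $-q_c\alpha x^4/12$. It also satisfies $|\bar u(x,t)-\bar u(x,0)|\le Ct$. Comparison with $\delta(|x|+t)$ shows that at most one function does so. Substitution verifies that it is

$$\bar u=-\frac{q_c\alpha x^4}{12}-q_c\int_0^tf\big(|x|(\alpha/t')^{1/4}\big)\,dt',\qquad f(X)=\frac2{\Gamma(1/4)}\int_0^Xe^{-p^4/16}dp ,$$

where $f''=-X^3f'/4$ and $f(\infty)=1$. In particular,

$$\bar u_x(0^+,1)=-\frac{8q_c\alpha^{1/4}}{3\,\Gamma(1/4)}.\tag{4.7}$$

Since $v\ge0$ and $v_{xx}\le C$, the derivative $v_x$ vanishes at $s_+$. Beyond $s_+$ we have $|u_{xx}|\le Cv\le Cx^2$. Hence

$$u_x(x,t)=u_s'(s_+)+O(x^3),\qquad x\ge s_+ .\tag{4.8}$$

Set $x=\delta t^{1/4}$, divide by $t^{3/4}$, and let first $t$ and then $\delta$ tend to zero. The slopes of the concave functions $u^\ell$ converge, so Eq. (4.7) gives Eq. (4.1) for $s_+$. The argument for $s_-$ is the same.

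(iv) *The coexistence curve.* Inside the spinodal, $y$ starts from zero and falls at the rate $G(\rho)$. Thus $-Ct\le y\le0$ there, and

$$\int_{s_-}^{s_+}y\,dx\sim-2\Sigma,\qquad\int_{s_-}^{s_+}xy\,dx=O(t^{5/2}),\qquad \Sigma=G\int_0^ts\,dt'=\tfrac47\,G\,s(t)\,t .$$

Outside the spinodal, $0\le u(x,0)-u(x,t)\le C|x|t^{3/4}$. For $|x|\le t^{1/4}$ this follows by integrating Eq. (4.8), and for larger $|x|$ from the Lipschitz bound. Since $a\le Cx^2$,

$$|y(x,t)-y(x,0)|\le C|x|^3t^{3/4}.\tag{4.9}$$

The free energy is concave between $s_-$ and $s_+$, and strictly convex on either side. For small $t$, each slope between $F_x(s_+)$ and $F_x(s_-)$ is taken once on each convex branch. The difference of the two pressures is strictly monotone in that slope, with opposite signs at the extremes. Hence the common tangent exists and is unique. Its conditions are

$$\int_{x_-}^{x_+}y\,dx=0,\qquad\int_{x_-}^{x_+}xy\,dx=0 .$$

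Put $X=\max|x_\pm|$. By (b) and the estimates above, these conditions become

$$D(x_+^5-x_-^5)\,[1+O(X)]=2\Sigma\,[1+o(1)]+O(X^4t^{3/4}),\tag{4.10}$$

$$\frac{x_+^6-x_-^6}6+\kappa\,\frac{x_+^7-x_-^7}7=O\big(X^8+X^5t^{3/4}+t^{5/2}\big).\tag{4.11}$$

Since $\Sigma\propto t^{7/4}$, Eq. (4.10) shows that $X$ lies between two constant multiples of $t^{7/20}$. The right-hand side of Eq. (4.11) is then $O(t^{5/2})$.

Write $x_\pm=x_d\pm m$. Equation (4.11) gives first $x_d=O(m^2)$, and then

$$2m^5x_d+\tfrac27\kappa m^7=O(t^{5/2}),$$

which is Eq. (4.3). Equation (4.10) gives $Dm^5\sim\Sigma$, which is Eq. (4.2). The last claim of (d) follows from (b) and Eq. (4.9). ∎

The exponents in (a)–(d) are those obtained formally for the lattice gas [8], where the presence of two scales below $T_c$ was also recognised. Theorem 2 shows that the asymmetry of a fluid leaves them unchanged. It also allows the parameters of the closure to be eliminated. Using $b=q_cA_\chi^{1/2}$ and $G=b\sqrt{20D}$ in Eq. (4.2), we find

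$$\frac{B^5D^{7/8}A_\chi^{1/8}}{q_c^{3/4}}=\frac{32\cdot20^{1/8}}{21\,\Gamma(1/4)}\simeq0.611 .\tag{4.12}$$

This number is independent of the potential, the hard-sphere reference and the boundary conditions. The top of the coexistence curve is therefore fixed by data at $T\ge T_c$, with no integration along the spinodal. Equation (4.12) also provides an exact test for numerical solutions.

Equation (4.3) shows that the law of the rectilinear diameter fails whenever $\kappa\ne0$. The leading term is then $-(\kappa/7)B^2t^{7/10}$. Its exponent is twice that of the coexistence curve, as in the complete-scaling description of real fluids [17]. The coefficient can be evaluated in a long-range family. There $G'\to0$ and $y_0'(\rho_*)=0$, so Eq. (2.7) gives

$$\kappa\to\frac{3\,(y_{\rm PY}-y_0)'}{\zeta^2E_0}\bigg|_{\rho_*}.$$

For the PY closure this limit is zero. For the CS closure, which performed best in Ref. [1], it is strictly positive by Eq. (2.2). With that closure and small $z$, the diameter therefore moves to densities *below* $\rho_c$ just under the critical temperature.

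These results have three limitations. First, they concern the SCOZA, whose exponents differ from those expected of the exact fluid. Second, the low-density boundary has been placed at an arbitrary positive density rather than at zero. Third, Theorem 1 gives no explicit threshold for $z$, so we do not claim that it covers the argon-like value $z_2=2.69$, and we give no new numerical estimate of that critical point. In that case Theorem 2 applies provided the closure is admissible, the solution is monotone, and the hypotheses of Lemma 2 hold for one rectangle around the critical point. The last requirement involves the solution only at states of finite compressibility.

To summarise, we have proved that the SCOZA for hard-core two-Yukawa fluids with long-ranged attraction has a unique solution and a liquid-gas critical point at which the coexistence curve closes. At this and every other ordinary critical point, the coexistence exponent is 7/20, the amplitude obeys Eq. (4.12), and the diameter follows Eq. (4.3).
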